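# Arbitrarily many coexisting strange attractors in a plasma perturbation model with a cosine controller

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natiq, Banerjee, Misra and Said found numerically that the controller $a\cos x_1$ can break the butterfly attractor of a plasma perturbation model into two symmetric pairs of chaotic attractors or limit cycles. We prove that the same system has arbitrarily many such pairs, and we give a lower bound for their number. Let the damping be any $\delta\in(0,\sqrt2)$, let the power input $h$ be large, and let the uncontrolled model be close to its Hopf threshold. For all amplitudes $h^{-1/2}\ll a\ll h^{-1/3}$ there are at least $ca^2h$ symmetric pairs of one-wing stable limit cycles. For most of these amplitudes, in the sense of Lebesgue measure, there are also at least $ca^2h$ symmetric pairs of one-wing strange attractors carrying SRB measures. Infinitely many pairs of stable limit cycles coexist for locally residual sets of amplitudes. The proofs use no numerical computation.

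## 1. Introduction

A nonlinear system is multistable when different initial conditions lead to different attractors at the same parameter values. Many examples are known from simulations. Li and Sprott [1] found symmetric pairs of chaotic attractors in the Lorenz system. Sprott et al. [2] described a forced oscillator with infinitely many nested attractors, a behavior they called megastability.

Proving that strange attractors coexist is harder, because non-hyperbolic strange attractors need not survive perturbation. Colli [3] obtained infinitely many of them near homoclinic tangencies, without a measure estimate on the parameters. Pumariño and Rodríguez [4] obtained a parameter set of positive measure in a specially constructed family. Barrientos and Rojas [5] obtained full measure for locally generic families of diffeomorphisms in dimension at least three. For explicit equations less is known. Benedicks and Palmisano [6] proved that two strange attractors coexist in the Hénon family on a set of positive measure. Caby [7] recently obtained one strange attractor, on a set of positive measure, near the classical parameters of the Rössler system.

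Feedback control is one way to produce multistability. In [8], a three-dimensional model was introduced for the interaction of a plasma pressure gradient with a magnetic perturbation. In [9], its bifurcations were analyzed. In [10], Natiq et al. added a Gaussian or a cosine controller that shifts its equilibria. Their simulations show one symmetric pair of chaotic attractors for the first controller and two pairs for the second.

Motivated by [10], we ask how many pairs the cosine controller can produce. We prove that the number is unbounded. Near the Hopf threshold it grows at least like the square of the shift of the equilibria, and it reaches at least order $h^{1/3}$. This holds outside an arbitrarily small proportion of the amplitudes $a$ in the range considered. The precise statement is Theorem 1 in Section 5.

The proof draws on several known ideas. Replacing a rapidly oscillating force by two kicks per revolution appears in Karney's work on ion heating [11]. Our limit map is a variant of Zaslavsky's dissipative standard map [12], and Wang and Young [13] proved that external kicks near a Hopf point create strange attractors. We also use the anti-integrable limit [14] and rescaling to the Hénon family [15]. Uniform measure bounds for Hénon-like families were used for coexistence in [3, 5], and we take ours from Berger [16]. The new point is that this autonomous system contains many nested copies of almost the same Hénon-like family, all over the same interval of $a$.

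Section 2 sets up the model. Section 3 reduces the controller to two kicks. Section 4 constructs and counts the copies. Section 5 derives the coexisting attractors, and Section 6 concludes.

## 2. The plasma perturbation model

The controlled model of [10] is

$$
\begin{cases}
\dot x_1=x_2(x_3-1)-\delta x_1,\\
\dot x_2=x_1,\\
\dot x_3=\eta(h-x_3-x_2^2x_3)+a\cos x_1,
\end{cases}\tag{1}
$$

with $\delta,\eta,a>0$ and $h>1$. Here $x_2$ is the magnetic displacement and $x_3$ is the pressure gradient. The system is invariant under $(x_1,x_2,x_3)\mapsto(-x_1,-x_2,x_3)$.

A *symmetric pair of one-wing attractors* is an attractor contained in $\{x_2>0\}$ together with its mirror image. By a *strange attractor* we mean the compact support of an ergodic physical SRB measure. Such a measure has a positive Lyapunov exponent, has absolutely continuous conditional measures on unstable manifolds, and governs the time averages of a set of initial conditions of positive volume.

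Put $\ell=\sqrt{h-1}$ and $q=\eta\ell^2$. The controller moves each of the equilibria $(0,\pm\ell,1)$ outward by

$$
d=\sqrt{\ell^2+a/\eta}-\ell\le \frac{a\ell}{2q}.\tag{2}
$$

For $a=0$, the Routh–Hurwitz condition at these equilibria is $\delta h(\eta h+\delta)>2(h-1)$. They can therefore lose stability only if $\delta<\sqrt2$. We fix any such $\delta$ and set

$$
\omega=\sqrt{2-\delta^2},\quad \mu=\frac2\delta,\quad q_0=\mu-\delta,\quad T=\frac{2\pi}\omega,\quad
\beta=e^{-\mu T/2},\quad \kappa=\frac{\sqrt{2\pi}\,\mu(1+\beta)}{\omega(\mu^2+\omega^2)}.
$$

The value $q=q_0$ is the Hopf threshold in the limit $h\to\infty$.

Write $x_2=\ell+\xi$, $x_1=y$, $x_3=1+\zeta/\ell$ and $Z=(\xi,y,\zeta)$. With $e_3=(0,0,1)$, system (1) becomes exactly

$$
\dot Z=M_qZ+\frac1\ell Q_q(Z)-\frac q{\ell^2}(1+\xi^2)\zeta\,e_3+a\ell\cos y\;e_3,\tag{3}
$$

$$
M_q=\begin{pmatrix}0&1&0\\0&-\delta&1\\-2q&0&-q\end{pmatrix},\qquad
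Q_q(Z)=\big(0,\ \xi\zeta,\ -q(\xi^2+2\xi\zeta)\big).
$$

The matrix $M=M_{q_0}$ has eigenvalues $-\mu$ and $\pm i\omega$. The equation $\dot Z=MZ$ has the solution

$$
Z_0(t)=\big(-\omega^{-1}\cos\omega t,\ \sin\omega t,\ \omega\cos\omega t+\delta\sin\omega t\big).
$$

The function $Q_{q_0}(Z_0(t))$ contains only the frequencies $0$ and $\pm2\omega$. Hence $\dot Z_1=MZ_1+Q_{q_0}(Z_0)$ has a unique $T/2$-periodic solution. Let $y_1$ be its second component, and put

$$
t_j=\frac T4+\frac{jT}2,\qquad \sigma_j=(-1)^j,\qquad \Gamma=y_1(t_0)=y_1(t_1).
$$

For $R>0$ define

$$
\bar Z=RZ_0+\frac{R^2}{\ell}Z_1,\qquad k=\frac{\kappa a\ell}{\sqrt R},\qquad
\Delta=R^{-1/6}+\frac{R^{3/2}}\ell+R|q-q_0|.\tag{4}
$$

Let $\bar y$ be the second component of $\bar Z$. We assume that $\Delta$ is small, and note that $R/\ell\le\Delta R^{-1/2}$.

While the deviation $D=Z-\bar Z$ stays in a fixed bounded subset of $\mathbb C^3$, it satisfies

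$$
\dot D=MD+\frac{k\sqrt R}{\kappa}\cos(\bar y+D_y)\,e_3+O(\Delta).\tag{5}
$$

Indeed, $(M_q-M)Z=O(R|q-q_0|)$, the third term of (3) is $O(R^3/\ell^2)$, and

$$
\ell^{-1}\big[Q_q(Z)-Q_{q_0}(RZ_0)\big]=O\big(R^2|q-q_0|/\ell+R^3/\ell^2+R/\ell\big).
$$

## 3. The nonlinear controller

Call $R$ *admissible* if $R\in\pi/4+2\pi\mathbb Z$. In this section $R$ is admissible and $\varphi=\Gamma R^2/\ell$. We show that the controller is effective only near the two extrema of $x_1$.

### 3.1. Oscillatory integrals

Let $\tau=R^{-1/3}$ and $W_j=[t_j-\tau,t_j+\tau]$ for $j=0,1$. On the rest of $[0,T]$, $|\dot{\bar y}|$ is at least a constant times $R\,\mathrm{dist}(t,\{t_0,t_1\})$, and $\ddot{\bar y}=O(R)$. For any interval $I$ in that set, one integration by parts gives

$$
\sqrt R\,\Big|\int_I e^{\pm i\bar y}f\,dt\Big|\le \frac{C\|f\|_{C^1}}{\sqrt R\,\tau}\le C\Delta\|f\|_{C^1}.\tag{6}
$$

On $W_j$ put $v=\sqrt R\,(t-t_j)$, so that $|v|\le R^{1/6}$. Taylor's formula gives

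$$
\bar y=\sigma_jR+\varphi-\tfrac12\sigma_j\omega^2v^2+\dot y_1(t_j)\frac{R^{3/2}}{\ell}\,v+O\big(R\tau^4+R^2\tau^2/\ell\big).
$$

The remainder is $O(\Delta R^{-1/6})$, so it changes the integral of $e^{\pm i\bar y}$ with respect to $v$ by $O(\Delta)$. The coefficient of $v$ is $O(\Delta)$, and completing the square leaves a Fresnel integral. Fresnel integrals over intervals are uniformly bounded, and their tails beyond $R^{1/6}$ are $O(R^{-1/6})$. Since $e^{i(R-\pi/4)}=1$, we get

$$
\sqrt R\,\Big|\int_Ie^{\pm i\bar y}dt\Big|\le C_0\quad(I\subset W_j),\qquad
\sqrt R\int_{W_j}e^{\pm i\bar y}dt=\frac{\sqrt{2\pi}}{\omega}e^{\pm i\varphi}+O(\Delta),\tag{7}
$$

where $C_0$ depends only on $\delta$.

### 3.2. One revolution

Allow complex data with $|D(0)|,|k|\le B_0$. Let $\hat D$ start at $D(0)$ and solve $\dot{\hat D}=M\hat D$, except that at $t_0$ and $t_1$ it jumps by

$$
\frac{\mu^2+\omega^2}{\mu(1+\beta)}\;k\cos\big(\hat D_y(t_j)+\varphi\big)\,e_3 .\tag{8}
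$$

On $[0,T]$ it has a bound $B_1$ independent of $\varphi$. Put $B_2=B_1+3+C_0B_0e^{B_1+1}/\kappa$, and follow the true solution for as long as $|D|\le B_2$.

The controller does not enter the second component of (5), so $\dot D_y=O(1)$. On an interval $[t',t]$ outside $W_0\cup W_1$, we may therefore apply (6) with $f(s)=e^{M(t-s)}e_3\,e^{\pm iD_y(s)}$. Variation of constants gives

$$
D(t)=e^{M(t-t')}D(t')+O(\Delta).\tag{9}
$$

For $t\in W_j$ and $t'=t_j-\tau$, we replace the matrix exponential by the identity and $D_y(s)$ by $D_y(t')$. This costs $O(\tau+\sqrt R\,\tau^2)=O(\Delta)$, so

$$
D(t)=D(t')+\frac{k\sqrt R}{\kappa}\int_{t'}^t\cos\big(\bar y(s)+D_y(t')\big)ds\;e_3+O(\Delta).\tag{10}
$$

By (7), the increment over all of $W_j$ is the kick (8), evaluated at $D_y(t')$, up to $O(\Delta)$.

Apply (9) and (10) in turn on the five consecutive subintervals of $[0,T]$. Outside $W_0\cup W_1$ we obtain $D=\hat D+O(\Delta)$. Inside, the first estimate in (7) gives $|D|\le B_2-1$ for small $\Delta$. The bound $B_2$ is thus never reached. The solution exists on $[0,T]$, and $D(T)=\hat D(T)+O(\Delta)$.

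### 3.3. The return map

Take the section $\Sigma_R=\{y=\bar y(0)\}$. For complex $s$ in a fixed large disc, put $V(s)=Z(T+s/R)-\bar Z(0)$. While $V$ is bounded, (3) gives $dV/ds=\dot Z_0(0)+O(\Delta)$. Hence

$$
V(s)=\hat D(T)+s\dot Z_0(0)+O(\Delta).\tag{11}
$$

The second component of $\dot Z_0(0)$ is $\omega\ne0$. By Rouché's theorem, $V_y$ has a unique zero in the disc. This zero is simple, holomorphic in $(D(0),k)$, and real for real data. It defines a return map $P_{R,k}$ of $\Sigma_R$.

A real orbit is at bounded distance from $\bar Z(0)$ only when $t$ is within $O(1/R)$ of $0$ or $T$, and there $\dot y>0$. So $P_{R,k}$ is a first-return map to a transversal disc. In particular it is a diffeomorphism onto its image.

Extend $\hat D$ to $[t_{-1},t_2]$ without further jumps, and set $\theta_j=\sigma_j\hat D_y(t_j)$. The linear map $\Pi:D(0)\mapsto(\theta_{-1},\theta_0)$ annihilates $\dot Z_0(0)$. It sends $Z_0(0)$ to $(1,1)$, and the stable eigenvector with second component $1$ to $(-\beta^{-1/2},\beta^{1/2})$. Thus $\Pi$ defines coordinates on $\Sigma_R$. By (11), the returning point has coordinates

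$$
\Pi\hat D(T)+O(\Delta)=(\theta_1,\theta_2)+O(\Delta).
$$

Without kicks, $\theta_j$ is a linear combination of $1$ and $(-\beta)^j$. It is then annihilated by

$$
(\mathcal L\theta)_j=\theta_{j+1}-(1-\beta)\theta_j-\beta\theta_{j-1}.
$$

The response to a unit kick is

$$
(e^{Mt}e_3)_y=\frac{\mu\cos\omega t+\omega\sin\omega t-\mu e^{-\mu t}}{\mu^2+\omega^2},
$$

which equals $-\mu(1+\beta)/(\mu^2+\omega^2)$ at $t=T/2$. With (8), this yields

$$
(\mathcal L\theta)_j=\sigma_jk\cos(\theta_j+\sigma_j\varphi).\tag{12}
$$

Let $F_{\varphi,k}:(\theta_{-1},\theta_0)\mapsto(\theta_1,\theta_2)$ be defined by (12) with $j=0,1$. The substitution $\theta_j\mapsto\pi-\theta_j$ changes $\varphi$ into $-\varphi$. We make this change of coordinates when $\Gamma<0$.

All the estimates hold on bounded complex sets, so Cauchy's inequalities control the derivatives. This proves the following.

**Proposition 1.** *Let $R$ be admissible and $\varphi_R=|\Gamma|R^2/\ell$. On any fixed compact set of $(\theta_{-1},\theta_0,k)$, and for $\Delta$ small enough,*

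$$
\|P_{R,k}-F_{\varphi_R,k}\|_{C^4}\le C\Delta,
$$

*where derivatives in $k$ are included. Until they return, the orbits stay within distance $C$ of $\bar Z$. The constants depend only on $\delta$ and the compact set.*

## 4. Degenerating a wing into nested copies of one family

### 4.1. Hénon-like windows of the limit map

The Jacobian of $F_{\varphi,k}$ is $\beta^2$, which is fixed by $\delta$. To obtain an arbitrarily small Jacobian we use long periodic orbits of (12).

Fix an even $p\ge4$. Let $s_j$ be the $p$-periodic sequence with $s_0=1$ and $s_j=-1/(p-1)$ for $0<j<p$. On $p$-periodic sequences the kernel of $\mathcal L$ consists of the constants, and its range consists of the sequences of zero mean. So $\mathcal L\Theta=s$ has a real $p$-periodic solution $\Theta$.

Choose $p$-periodic angles $\psi_j$ with $\sigma_j\cos\psi_j=s_j$ and $\psi_0=0$. Then $\sin\psi_j\neq0$ for $0<j<p$. For large $m$, choose $p$-periodic $\vartheta_j\in\psi_j+2\pi\mathbb Z$ with $|\vartheta_j-m\Theta_j|\le\pi$. In this subsection $m\to\infty$ with $p$ fixed, and all estimates are uniform in $\varphi\in[0,2\pi]$.

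Put $\bar\theta_j=\vartheta_j-\sigma_j\varphi$ and $r_j=(\mathcal L\bar\theta)_j=ms_j+O(1)$. In particular,

$$
\bar k:=r_0=(\mathcal L\vartheta)_0+2(1-\beta)\varphi=m+O(1).\tag{13}
$$

With $\theta_j=\bar\theta_j+u_j$, the recurrence (12) reads

$$
\sigma_j\cos(\psi_j+u_j)-s_j=\frac{(\mathcal Lu)_j+r_j-ks_j}{k}.\tag{14}
$$

*The equations with $0<j<p$.* Prescribe complex $u_0=x$, $u_p=x'$ and $k$, with $|x|,|x'|,|k-\bar k|\le1$. The left side of (14) vanishes at $u_j=0$ and is locally invertible there. The right side and its derivatives are $O(1/m)$. The contraction principle gives a unique small solution

$$
u_j=U_j(x,x',k)=O(1/m).
$$

It is holomorphic, real for real data, and analytic in $\varphi$.

Variations $\tilde u$ of this solution at fixed $k$ satisfy

$$
\big[1-\beta-\sigma_jk\sin(\psi_j+u_j)\big]\tilde u_j-\tilde u_{j+1}+\beta\tilde u_{j-1}=0,\qquad 0<j<p.
$$

The determinant $\mathcal D$ of this tridiagonal system has modulus of order $m^{p-1}$. Cramer's rule gives

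$$
\partial_{x'}U_1=\frac1{\mathcal D},\qquad \partial_xU_{p-1}=\frac{(-\beta)^{p-1}}{\mathcal D}.\tag{15}
$$

*The equation with $j=0$.* For $(u_{-p},u_0,u_p)=(x_-,x,x_+)$ it reads

$$
\Phi:=H-(1-\beta)x+\bar k-k\cos x=0,\qquad H=U_1(x,x_+,k)-\beta U_{p-1}(x_-,x,k).
$$

On the polydisc of half the size, $H$ and its derivatives are $O(1/m)$.

Set $x_-=x=x_+=v/m$ and $k=\bar k+w$, with $|v|\le3$ and $|w|\le1/2$. The equations $\Phi=0$ and $\partial_x\Phi=0$ become

$$
-w+O(1/m)=0,\qquad v-(1-\beta)+O(1/m)=0,
$$

with holomorphic remainders. By contraction they have a real solution $x_*=O(1/m)$, $k_*=\bar k+O(1/m)$, which is analytic in $\varphi$.

*Rescaling.* Let $\mathcal D_*$ be the value of $\mathcal D$ at $(x_*,x_*,k_*)$, and put

$$
\lambda=-\frac2{k_*\mathcal D_*},\qquad \nu=\frac{\lambda}{\mathcal D_*}=-\frac{k_*\lambda^2}2,\qquad K(\varphi,\alpha)=k_*+\nu\alpha .
$$

Substitute $x=x_*+\lambda X$, $x_\pm=x_*+\lambda X_\pm$ and $k=K(\varphi,\alpha)$. By (15), the terms of $\Phi$ linear in $X_\pm$ are $\nu(X_++\beta^pX_-)$. There is no constant term and no term linear in $X$. The term $-k\cos x$ contributes $-\nu(X^2+\alpha)\cos x_*$. Everything else is $O(|\nu|/m+\lambda^2/m+m|\lambda|^3)$. On compact subsets of $\mathbb C^4$ we therefore have

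$$
\Phi/\nu=X_++\beta^pX_--X^2-\alpha+O(1/m).\tag{16}
$$

For $(X,Y)\in[-30,30]^2$ and $|\alpha|\le4$, take $X_-=\beta^{-p/2}Y$ and define

$$
\Psi_{\varphi,\alpha}(X,Y)=\big(\bar\theta_{-1}+U_{p-1}(x_-,x,k),\ \bar\theta_0+x\big).
$$

By (15), the first component is strictly monotone in $Y$ with nonzero derivative. So $\Psi_{\varphi,\alpha}$ is a chart.

By (16) and Rouché's theorem, $\Phi=0$ determines $X_+$ holomorphically. The resulting sequence $u_{-1},\dots,u_p$ satisfies (14) for $0\le j<p$. Hence, on $[-4,4]^2$,

$$
\Psi_{\varphi,\alpha}^{-1}\circ F_{\varphi,K(\varphi,\alpha)}^{\,p/2}\circ\Psi_{\varphi,\alpha}(X,Y)
=\big(X^2+\alpha-\beta^{p/2}Y+O(1/m),\ \beta^{p/2}X\big).\tag{17}
$$

The remainder is $O(1/m)$ in $C^4$ by Cauchy's inequalities. Also, by (13),

$$
K(2\pi,\alpha)-K(0,\alpha)=4\pi(1-\beta)+O(1/m).
$$

Taking first $p$ and then $m$ large gives the next statement.

**Proposition 2.** *For every $\varepsilon>0$, one can choose $p$ and $m$ so that the following hold for all $\varphi\in[0,2\pi]$ and $|\alpha|\le4$.*

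1. *The family (17) is within $\varepsilon/2$ of $(X^2+\alpha,0)$ in $C^4([-4,4]^3)$.*
2. *$K\ge1$, $\ 0<|\nu|\le\varepsilon/16$, and $K(2\pi,\alpha)>K(0,\alpha)$.*

*The function $K$ and the charts depend analytically on $\varphi$.*

### 4.2. Counting the copies

Fix $\varepsilon$ and the data of Proposition 2. Consider amplitudes in an interval $[A,2A]$, and suppose that

$$
N:=A^2(h-1)\ge\frac1c,\qquad A^3(h-1)\le c,\qquad \Big|\eta(h-1)-\Big(\frac2\delta-\delta\Big)\Big|\le\frac cN.\tag{18}
$$

The small constant $c$ will be chosen last. Let $a_*\in[A,2A]$ and $\alpha_*\in[-4,4]$ be arbitrary.

*One radius at which $a_*$ lies in the window.* Write $\{\varphi\}\in[0,2\pi)$ for the residue of $\varphi$ modulo $2\pi$. For all real $R>0$ put

$$
f(R)=\frac{\kappa a_*\ell}{\sqrt R}-K(\{\varphi_R\},\alpha_*).
$$

This function is positive for small $R$, negative for large $R$, and right-continuous. Its jumps are all upward, because $\varphi_R$ is nondecreasing and $K(2\pi,\alpha_*)>K(0,\alpha_*)$. It therefore vanishes at $R_*=\inf\{R:f(R)\le0\}$.

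Since $K$ is bounded above and below, $R_*$ is comparable to $N$. By (18), $\Delta\le Cc^{1/6}$ on $[R_*,2R_*]$, with $C=C(\delta,\varepsilon)$. Put $\varphi_*=\{\varphi_{R_*}\}$ and

$$
a(\alpha)=a_*\,\frac{K(\varphi_*,\alpha)}{K(\varphi_*,\alpha_*)}.
$$

This function is affine and nonconstant, and $|a(\alpha)-a_*|\le\varepsilon A$ for $|\alpha|\le4$.

*Nearby radii give the same family.* For a small $\varepsilon_1\in(0,1)$, call an admissible $R$ *good* if

$$
R\in I:=[R_*,(1+\varepsilon_1)R_*],\qquad \varphi_R-\varphi_{R_*}\in[0,\varepsilon_1]+2\pi\mathbb Z.
$$

For $a=a(\alpha)$, formula (4) gives $k=K(\varphi_*,\alpha)\sqrt{R_*/R}$. The map $F_{\varphi,k}$ is $2\pi$-periodic in $\varphi$. By Proposition 1, for good $R$ the family $P_{R,k}$ is within $O(\varepsilon_1+\Delta)$ of $F_{\varphi_*,K(\varphi_*,\alpha)}$. This holds in $C^4$, jointly with $\alpha$, on a fixed compact neighborhood of all the orbit segments used in (17).

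The integer $p$ is fixed and the charts form a compact family. If $\varepsilon_1$ and $c$ are small in terms of $\delta$ and $\varepsilon$, it follows that

$$
g_{R,\alpha}=\Psi_{\varphi_*,\alpha}^{-1}\circ P_{R,k}^{\,p/2}\circ\Psi_{\varphi_*,\alpha}
$$

is defined and satisfies

$$
\big\|g_{R,\alpha}(X,Y)-(X^2+\alpha,0)\big\|_{C^4([-4,4]^3)}<\varepsilon.\tag{19}
$$

*There are many good radii.* On $I$, the derivative of $\varphi_R$ is $O(c^{1/6})$ and varies by a factor of at most $2$. Cut $I$ wherever the increment $\varphi_R-\varphi_{R_*}$ reaches a positive multiple of $2\pi$. This gives at most $1+Cc^{1/6}|I|$ pieces.

The phase condition holds on the initial fraction $\varepsilon_1/(4\pi)$ of every piece. Admissible radii have spacing $2\pi$. For small $c$, the number of good radii is thus at least

$$
\frac{\varepsilon_1|I|}{8\pi^2}-1-Cc^{1/6}|I|\ \ge\ \frac{\varepsilon_1^2R_*}{100}.
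$$

*The copies are distinct.* Consider an orbit of (1) whose successive $g_{R,\alpha}$-iterates all stay in $[-4,4]^2$. On each revolution it remains within $O(1)$ of $\bar Z$. The maximum of $\bar y/R$ is $1+\Gamma R/\ell+O(R^2/\ell^2)$, and $R^3/\ell^2\le\Delta^2$. Hence

$$
\limsup_{t\to\infty}x_1(t)=R+\Gamma R^2/\ell+O(1),
$$

with a constant depending only on $\delta$ and $\varepsilon$. The main term has derivative at least $1/2$ on $I$. Keep only every $n_0$-th good radius, for a large $n_0=n_0(\delta,\varepsilon)$. Different retained radii then have no such orbit in common.

Finally, $|\xi|,|\zeta|=O(R)$ and $R/\ell\le\Delta$, so these orbits lie in $\{x_2>0,\ x_3>0\}$. After decreasing $c$ once more, we have shown the following.

**Proposition 3.** *For every $\varepsilon>0$ there is $c=c(\delta,\varepsilon)>0$ with this property. Assume (18), and let $a_*\in[A,2A]$ and $\alpha_*\in[-4,4]$. Then there is a nonconstant affine function $a(\alpha)$, with $a(\alpha_*)=a_*$ and $|a(\alpha)-a_*|\le\varepsilon A$ on $[-4,4]$, such that system (1) with $a=a(\alpha)$ has at least $cN$ families of return maps $g_{R,\alpha}$ satisfying (19).*

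*Each map is a diffeomorphism of $[-4,4]^2$ onto its image. Orbits that remain in the squares of different families are distinct, and they lie in $\{x_2>0,\ x_3>0\}$.*

## 5. Multistability behaviors

Fix $\gamma\in(0,1)$. We apply Proposition 3 with one $\varepsilon\le\gamma/4$, small enough for the three arguments below. Every attractor obtained lies in $\{x_2>0\}$, so it forms a symmetric pair with its mirror image.

### 5.1. The coexistence of limit cycles

Let $a_*\in[A,2A]$ and take $\alpha_*=0$. The map $(X^2,0)$ fixes the origin and has zero derivative there. For small $\varepsilon$, every $g_{R,0}$ has a hyperbolic attracting fixed point near the origin. This gives at least $cN$ pairs of stable limit cycles at $a=a_*$.

### 5.2. The coexistence of strange attractors

We use the main theorem of Berger [16].

> For every $\gamma'>0$ there are $\alpha_0>-2$ and $b>0$ with the following property. If $B:\mathbb R^3\to\mathbb R^2$ has $C^2$-norm less than $b$, there is a set $\Omega_B\subset[-2,\alpha_0]$ of relative measure greater than $1-\gamma'$ such that, for $\alpha\in\Omega_B$, the map $(X,Y)\mapsto(X^2+\alpha,0)+B(X,Y,\alpha)$ has an ergodic, hyperbolic, physical SRB measure.

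Take $\gamma'=\gamma/8$. We may assume $b\le1/10$. For $\alpha>0.35$ the map strictly increases $X$ and has no invariant probability measure. Therefore $\frac78(\alpha_0+2)\le2.35$, and $\alpha_0<1$.

Given $a_*\in[A,2A]$, let $\alpha_*$ be the midpoint of $[-2,\alpha_0]$. Multiply $g_{R,\alpha}-(X^2+\alpha,0)$ by a fixed cutoff that equals $1$ on $[-3,3]^3$ and is supported in $(-4,4)^3$. For small $\varepsilon$, the product $B_R$ satisfies Berger's hypothesis.

For $\alpha\in[-2,1]$, all points with $|X|\ge5/2$ escape to infinity. The SRB measure is thus supported in $\{|X|\le5/2,\ |Y|\le1/10\}$, and near this set the modified map equals $g_{R,\alpha}$. There it is an area-contracting smooth diffeomorphism, so the second exponent is negative. By [17], the basin has positive area inside the square.

Now suspend this measure along the flow. Ergodicity, the positive exponent and the SRB property pass to the suspension. Since the section is transversal, the basin has positive volume. So the family with index $R$ contains a strange attractor of (1) whenever $\alpha\in\Omega_{B_R}$.

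All the families share the interval $J(a_*)=a([-2,\alpha_0])$, which is centered at $a_*$. Each family fails on a subset of relative measure less than $\gamma'$. By Markov's inequality, the set on which more than half of them fail has measure at most $2\gamma'|J(a_*)|$.

The interiors of the intervals $J(a_*)$ cover $[A,2A]$ and lie in $[A/2,5A/2]$. Choose a finite subcover in which no point is covered more than twice. Its total length is at most $4A$. Outside a set of measure at most $8\gamma'A=\gamma A$, there are therefore at least $cN/2$ pairs of strange attractors.

### 5.3. The coexistence of infinitely many limit cycles

We use the theorem of Newhouse and Robinson [18, 19]; see also [15, Ch. 6].

> Suppose that a smooth one-parameter family of surface diffeomorphisms generically unfolds a quadratic homoclinic tangency of an area-contracting saddle. Then, arbitrarily close to the tangency parameter, there is an interval with a residual subset on which the map has infinitely many sinks. The sinks can be taken in any given neighborhood of the closure of the tangency orbit.

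Families satisfying (19) contain such a tangency [15, Ch. 6], and we recall why. The map $(X^2+\alpha,0)$ has a saddle $(X_\alpha,0)$, where $X_\alpha=(1+\sqrt{1-4\alpha})/2$. For $\alpha$ near $-2$, its stable set contains the line $X=-X_\alpha$. Its unstable manifold contains the arc $(t,0)$, $|t|\le1/2$. The image of this arc has signed distance

$$
t^2+\alpha+X_\alpha
$$

from that line. The minimum in $t$ is nondegenerate, and it crosses zero at $\alpha=-2$ with speed $2/3$.

These compact pieces of invariant manifolds vary continuously in $C^2$, jointly with $\alpha$, under the perturbation (19). The crossing therefore persists. Since $g_{R,\alpha}$ is an area-contracting diffeomorphism, it gives a generically unfolded quadratic tangency, whose orbit lies in $[-3,3]^2$. The corresponding amplitudes are within $\gamma A/4$ of the arbitrary point $a_*$.

Replacing $c$ by $c/2$ and collecting Sections 5.1–5.3, we arrive at the main result.

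**Theorem 1.** *For every $\delta\in(0,\sqrt2)$ and $\gamma\in(0,1)$ there is $c>0$ such that the following holds. Let $h>1$ and $\eta,A>0$ satisfy*

$$
A^2(h-1)\ge\frac1c,\qquad A^3(h-1)\le c,\qquad \Big|\eta(h-1)-\Big(\frac2\delta-\delta\Big)\Big|\le\frac{c}{A^2(h-1)}.
$$

1. *For every $a\in[A,2A]$, system (1) has at least $cA^2(h-1)$ symmetric pairs of one-wing stable limit cycles.*
2. *For all $a\in[A,2A]$ outside a set of measure at most $\gamma A$, it also has at least $cA^2(h-1)$ symmetric pairs of mutually disjoint one-wing strange attractors.*
3. *Every subinterval of $[A,2A]$ of length $\gamma A$ contains an interval with a residual subset on which system (1) has infinitely many symmetric pairs of one-wing stable limit cycles.*

The hypotheses can be met for every $h\ge1+c^{-5}$, by taking

$$
\eta=\frac{2/\delta-\delta}{h-1},\qquad A=\Big(\frac c{h-1}\Big)^{1/3}.
$$

The number of pairs of strange attractors is then at least $c^{5/3}(h-1)^{1/3}$, while the controller amplitude tends to zero as $h\to\infty$. In general, (2) shows that the number of pairs in parts 1 and 2 is at least $cq^2d^2$, where $d$ is the shift of the equilibria.

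## 6. Conclusions

The two symmetric pairs observed in [10] are not a limit of the cosine controller. For every damping at which the symmetric equilibria of the uncontrolled model can lose stability, the same controller produces arbitrarily many pairs of strange attractors and of stable limit cycles at once. They coexist on all but an arbitrarily small proportion of an interval of amplitudes. The reason is that the controller acts only near the extrema of $x_1$, so raising the oscillation amplitude by $2\pi$ almost reproduces the return map.

The theorem concerns large $h$ and small $\eta$, and the constant $c$ is not computed. It does not certify the particular parameter values simulated in [10], it does not treat the Gaussian controller, and it does not exclude a two-wing attractor elsewhere in phase space.

## References

[1] C. Li, J.C. Sprott, Multistability in the Lorenz system: a broken butterfly, Int. J. Bifurcation Chaos 24 (2014) 1450131.

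[2] J.C. Sprott, S. Jafari, A.J.M. Khalaf, T. Kapitaniak, Megastability: coexistence of a countable infinity of nested attractors in a periodically-forced oscillator with spatially-periodic damping, Eur. Phys. J. Spec. Top. 226 (2017) 1979–1985.

[3] E. Colli, Infinitely many coexisting strange attractors, Ann. Inst. H. Poincaré Anal. Non Linéaire 15 (1998) 539–579.

[4] A. Pumariño, J.A. Rodríguez, Coexistence and persistence of infinitely many strange attractors, Ergodic Theory Dynam. Systems 21 (2001) 1511–1523.

[5] P.G. Barrientos, J.D. Rojas, Typical coexistence of infinitely many strange attractors, arXiv:2102.08316.

[6] M. Benedicks, L. Palmisano, Coexistence phenomena in the Hénon family, arXiv:1811.00517.

[7] T. Caby, Existence of SRB measures for some Rössler systems, arXiv:2611.23279.

[8] D. Constantinescu, O. Dumbrajs, V. Igochine, K. Lackner, R. Meyer-Spasche, H. Zohm, A low-dimensional model system for quasi-periodic plasma perturbations, Phys. Plasmas 18 (2011) 062307.

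[9] A.A. Elsadany, A. Elsonbaty, H.N. Agiza, Qualitative dynamical analysis of chaotic plasma perturbations model, Commun. Nonlinear Sci. Numer. Simul. 59 (2018) 409–423.

[10] H. Natiq, S. Banerjee, A.P. Misra, M.R.M. Said, Degenerating the butterfly attractor in a plasma perturbation model using nonlinear controllers, arXiv:1903.06395.

[11] C.F.F. Karney, Stochastic ion heating by a lower hybrid wave: II, Phys. Fluids 22 (1979) 2188–2209.

[12] G.M. Zaslavsky, The simplest case of a strange attractor, Phys. Lett. A 69 (1978) 145–147.

[13] Q. Wang, L.-S. Young, Strange attractors in periodically-kicked limit cycles and Hopf bifurcations, Commun. Math. Phys. 240 (2003) 509–529.

[14] S. Aubry, G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, Physica D 43 (1990) 199–219.

[15] J. Palis, F. Takens, Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations, Cambridge University Press, 1993.

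[16] P. Berger, Abundance of non-uniformly hyperbolic Hénon-like endomorphisms, in: Strong Regularity, Astérisque 410 (2019); arXiv:0903.1473.

[17] C. Pugh, M. Shub, Ergodic attractors, Trans. Amer. Math. Soc. 312 (1989) 1–54.

[18] S. Newhouse, The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms, Publ. Math. IHÉS 50 (1979) 101–151.

[19] C. Robinson, Bifurcation to infinitely many sinks, Commun. Math. Phys. 90 (1983) 433–459.
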